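\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\proj}{\mathrm{Proj}}
\newcommand{\cli}{\mathrm{Cli}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Thresholds for Reconstructing\\ Random Hypergraphs From Graph Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projecting a hypergraph replaces each hyperedge by a clique. Bresler, Guo and Polyanskiy showed that a random $3$-uniform hypergraph with degrees of order $n^\delta$ can be recovered from its projection if and only if $\delta<2/5$, and they bounded the threshold for $d$-uniform hypergraphs with $d\ge4$. Their proof depends on a computer search.

We give a short, self-contained proof of these results, including polynomial running time and impossibility at the endpoints. The search is replaced by a degree count with four cases. The proof also yields, for every $d$, the sharp threshold later found by Bresler, Guo, Polyanskiy and Yao.
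\end{abstract}

\section{Introduction}

Data about groups is often stored as data about pairs. A co-authorship graph, for example, shows who has worked with whom, but it does not list the authors of each paper. Different hypergraphs can leave the same pairwise record, so one would like to know when that record determines the hypergraph.

Bresler, Guo and Polyanskiy \cite{BGP} studied this question for random $d$-uniform hypergraphs. They located the threshold for $d=3$ and bounded it for $d\ge4$. For $d\le5$ they reduce recovery to the absence of \emph{ambiguous} graphs, those with two smallest preimages, and they exclude such graphs by computer. For $d\ge6$ they analyze a second algorithm by solving a covering problem. Bresler, Guo, Polyanskiy and Yao \cite{BGPY} then found the threshold for every $d$. They keep the reduction of \cite{BGP}, bound the density of preimages of ambiguous graphs separately for $d=4$ and $d\ge5$, and refer to the computer search for $d=3$. Later work treats noisy projections \cite{GLX} and hyperedges of several sizes \cite{MG}, where the aim is to recover most of the hyperedges.

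This paper gives a single proof for all $d$ that can be checked by hand. We assign a weight to every vertex set, and a union bound shows that small sets are light. Two deterministic counts then show that a small heavy set exists whenever the natural algorithm is slow or wrong. To our knowledge this is the first proof of the case $d=3$ that does not use a computer. No result of the papers above is assumed.

\subsection{Problem Formulation}

Fix $d\ge3$ and $\delta<d-1$. The random hypergraph $\cH$ contains each $d$-subset of $[n]$ independently with probability
\[
p=n^{-d+1+\delta}.
\]
The \emph{projection} $\proj(H)$ of a hypergraph $H$ is the graph of all pairs contained in a hyperedge of $H$. An algorithm achieves \emph{exact recovery} if, on input $\proj(\cH)$, it returns $\cH$ with probability $1-o(1)$. Exact recovery is \emph{impossible} if no algorithm achieves it, whatever its running time.

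\subsection{Results}

Throughout the paper,
\[
\alpha=\frac{2d-4}{2d-1},\qquad \beta=\frac{d-1}{d+1},\qquad \delta^*=\min\{\alpha,\beta\}.
\]
Thus $\delta^*=2/5$ for $d=3$, $\delta^*=4/7$ for $d=4$, and $\delta^*=\beta$ for $d\ge5$.

\begin{theorem}\label{thm:main}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] If $\delta<\delta^*$, a polynomial-time algorithm achieves exact recovery without knowing $p$.
\item[(b)] If $\delta\ge\alpha$, every algorithm fails with probability $\Omega(1)$.
\end{enumerate}
\end{theorem}

This contains all three main theorems of \cite{BGP}, as Table~\ref{tab:compare} shows. For the last row, note that $\frac{d-3}{d}<\beta$, and that $\alpha<\frac{d^2-d-2}{d^2-d+2}$ is equivalent to $(3d-5)(d-2)>0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Efficient recovery for $\delta$ below} & \multicolumn{2}{c|}{Impossible for $\delta$ at least}\\
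\hline
$d$ & \cite{BGP} & Theorem~\ref{thm:main} & \cite{BGP} & Theorem~\ref{thm:main}\\
\hline
$3$ & $2/5$ & $2/5$ & $2/5$ & $2/5$\\
$4$ & $1/2$ & $4/7$ & $4/7$ & $4/7$\\
$5$ & $1/2$ & $2/3$ & $2/3$ & $2/3$\\
$\ge6$ & $\frac{d-3}{d}$ & $\frac{d-1}{d+1}$ & $\frac{d^2-d-2}{d^2-d+2}$ & $\frac{2d-4}{2d-1}$\\
\hline
\end{tabular}
\caption{The ranges proved in \cite{BGP} and here.}
\label{tab:compare}
\end{table}

Appendix~\ref{sec:count} adds a short count showing that recovery is also impossible for $\delta>\beta$. This is not needed for the results of \cite{BGP}. It completes the proof that $\delta^*$ is the threshold for every $d$, a fact due to \cite{BGPY}.

\subsection{Notation}

Hypergraphs are $d$-uniform and are identified with their sets of hyperedges. Thus $|H|$ is the number of hyperedges, and $V(H)$ is their union. Graphs are sets of pairs, and $\triangle$ denotes symmetric difference. Asymptotics are for $n\to\infty$ with $d$ and $\delta$ fixed, and w.h.p.\ means with probability $1-o(1)$.

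\section{Main Ideas}

Call $H'$ a \emph{rival} of $H$ if
\[
H'\ne H,\qquad \proj(H')=\proj(H),\qquad |H'|\le|H|.
\]
A rival explains the observed graph with no more hyperedges than the truth. We will see that $\cH$ has a rival with probability $\Omega(1)$ when $\delta\ge\alpha$, and w.h.p.\ has none when $\delta<\delta^*$.

\subsection{The Algorithm}

We use the minimum preimage algorithm of \cite{BGP}. Let $\cli(G)$ be the hypergraph of $d$-cliques of a graph $G$. Regard two cliques as adjacent if they share at least two vertices, and call the resulting connected classes the \emph{components} of $\cli(G)$. On input $G$:
\begin{enumerate}
\item List the components of $\cli(G)$. Give up if one has more than $\log_2 n$ cliques.
\item For each component $C$, try all subsets to find a smallest $M_C\subseteq C$ with $\proj(M_C)=\proj(C)$.
\item Return $\bigcup_C M_C$.
\end{enumerate}
There are at most $n^d$ cliques, and Step 2 tries at most $n$ subsets per component. The running time is therefore polynomial on every input.

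\subsection{Small Sets Are Light}

The \emph{weight} of a vertex set $W$ in a hypergraph $H$ is
\[
w_H(W)=\sum_{h\in H:\ |h\cap W|\ge2}\bigl(|h\cap W|-1-\delta^*\bigr).
\]
At $\delta=\delta^*$, a hyperedge through $s\ge2$ given vertices exists with probability of order $n^{-(s-1-\delta^*)}$. So the weight measures how unlikely the hyperedges meeting $W$ are, and it should be compared with the exponent $|W|$ in the number of choices of $W$. The following lemma is the only use of probability in part~(a).

\begin{lemma}\label{lem:light}
Let $\delta<\delta^*$ and $\eta=\frac{\delta^*-\delta}{d-1-\delta}\in(0,1)$. For every fixed $L$, w.h.p.\ all sets $W$ with $|W|\le L$ satisfy $w_{\cH}(W)\le(1-\eta)|W|$.
\end{lemma}

\begin{proof}
For $2\le s\le d$ we have $s-1-\delta^*\le(1-\eta)(s-1-\delta)$. So if a set $W$ of size $k\le L$ violates the bound, there are distinct $h_1,\dots,h_m\in\cH$ with $s_i=|h_i\cap W|\ge2$ and
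\[
\sum_{i=1}^m(s_i-1-\delta)>k.
\]
Each term is at least $1-\delta>0$, so we may take $m\le L/(1-\delta)+1$. This leaves $O(1)$ choices of $k,m,s_1,\dots,s_m$. For each choice, the expected number of tuples $(W,h_1,\dots,h_m)$ is at most
\[
n^k\prod_{i=1}^m k^{s_i}n^{d-s_i}p=O\bigl(n^{k-\sum_i(s_i-1-\delta)}\bigr)=o(1).\qedhere
\]
\end{proof}

\subsection{Large Components and Rivals Force Heavy Sets}

To bound a weight from below, we compare each term with the number of pairs that the hyperedge covers in $W$. The comparison comes from the identity
\begin{equation}\label{eq:id}
(s-1-x)-(1-x)\binom s2=(s-2)\Bigl(1-\frac{(1-x)(s+1)}2\Bigr).
\end{equation}
(A factorization of the same kind is used in \cite{GLX} to count false cliques.) We have $1-\beta=\frac2{d+1}$ and $1-\delta^*=\max\{\frac3{2d-1},\frac2{d+1}\}\le\frac2d$. Taking $x=\beta$ and then $x=\delta^*$ gives
\begin{align}
s-1-\delta^*\ \ge\ s-1-\beta\ &\ge\ \frac2{d+1}\binom s2 &&\text{for }2\le s\le d,\label{eq:all}\\
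s-1-\delta^*\ &\ge\ (1-\delta^*)\binom s2 &&\text{for }2\le s\le d-1.\label{eq:proper}
\end{align}
These lead to two deterministic lemmas, proved in Sections~\ref{sec:comp} and~\ref{sec:rival}. The second one replaces the computer search.

\begin{lemma}\label{lem:comp}
Let $0<\eta<1$, and suppose that $w_H(W)\le(1-\eta)|W|$ whenever $|W|\le2/\eta+d$. Then every component $C$ of $\cli(\proj(H))$ has $|V(C)|\le2/\eta$.
\end{lemma}

\begin{lemma}\label{lem:rival}
If $H'$ is a rival of $H$, then $w_H(W)\ge|W|$ for some nonempty $W\subseteq V(H\triangle H')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Assume the conclusion of Lemma~\ref{lem:light} with $L=2/\eta+d$. By Lemma~\ref{lem:comp}, every component $C$ has at most $2/\eta$ vertices, so for large $n$ the algorithm does not give up.

Each pair in $\proj(C)$ lies in a hyperedge of $\cH$. That hyperedge is a clique sharing two vertices with a member of $C$, so it belongs to $C$. Hence $\proj(\cH\cap C)=\proj(C)$, and $|M_C|\le|\cH\cap C|$. If $M_C\ne\cH\cap C$, then $(\cH\setminus C)\cup M_C$ is a rival of $\cH$. Lemma~\ref{lem:rival} then gives a nonempty $W\subseteq V(C)$ with $w_{\cH}(W)\ge|W|$, contrary to our assumption. So $M_C=\cH\cap C$ for every $C$, and the output is $\cH$.
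\end{proof}

\section{Impossibility when $\delta\ge\frac{2d-4}{2d-1}$}\label{sec:imp}

We use the configuration found in \cite{BGP}. There it is shown to occur as an isolated component. We need only that it occurs, which is a monotone event, so one argument covers all $d$ and all $\delta\ge\alpha$.

Take $d+1$ \emph{core} vertices $u,u',v_1,\dots,v_{d-1}$, and put
\[
h=\{u,v_1,\dots,v_{d-1}\},\qquad h'=\{u',v_1,\dots,v_{d-1}\}.
\]
Extend each of the $2(d-1)$ pairs $uv_i$ and $u'v_i$ to a \emph{pendant} hyperedge, using $d-2$ new vertices each time. Let $K$ consist of $h$ and the pendant hyperedges.

If $K\subseteq H$, then $(H\setminus\{h\})\cup\{h'\}$ is a rival of $H$. Indeed, the pairs $v_iv_j$ lie in both $h$ and $h'$, and all other pairs of $h$ or $h'$ lie in pendant hyperedges.

\begin{lemma}\label{lem:K}
If $\delta\ge\alpha$, then $\cH$ contains a copy of $K$ with probability $\Omega(1)$.
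\end{lemma}

\begin{proof}
By monotonicity we may take $\delta=\alpha$. We use the standard second moment argument for small subgraphs \cite{Bol}. For $J\subseteq K$ let $f(J)=|V(J)|-(d-1-\alpha)|J|$. If $J$ has $j$ pendant hyperedges and covers $k$ core vertices, then
\[
f(J)=k-(1-\alpha)j-(d-1-\alpha)\mathbf 1\{h\in J\}.
\]
Since $2(d-1)(1-\alpha)=2+\alpha$, every nonempty $J$ has $f(J)\ge0$:
\begin{itemize}
\item If $h\in J$ and $k=d+1$, then $f(J)=2+\alpha-(1-\alpha)j\ge0$, with equality for $J=K$.
\item If $h\in J$ and $k=d$, then $j\le d-1$ and $f(J)\ge1+\alpha-(2+\alpha)/2>0$.
\item If $h\notin J$, then either $j=1$ and $f(J)=1+\alpha$, or $k\ge3$ and $f(J)\ge3-(2+\alpha)>0$.
\end{itemize}
Let $X$ count the copies of $K$ in $\cH$. Then $\E X=\Theta(n^{f(K)})=\Theta(1)$. Pairs of copies whose common hyperedges form a copy of $J$, possibly empty, contribute $O(n^{2f(K)-f(J)})=O(1)$ to $\E X^2$. Hence $\Pr(X>0)\ge(\E X)^2/\E X^2=\Omega(1)$.
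\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $n$ be large enough that $p\le1/2$. By conditioning on its random bits, we may assume that the algorithm is deterministic. For each hypergraph that is recovered correctly and has a rival, choose one rival. The rival is at least as probable, and the algorithm fails on it. The chosen rivals are distinct, because correctly recovered hypergraphs have distinct projections. Therefore
\[
\Pr(\cH\text{ has a rival and is recovered})\le\Pr(\text{failure}),
\]
and so $\Pr(\cH\text{ has a rival})\le2\Pr(\text{failure})$. The left side is $\Omega(1)$ by Lemma~\ref{lem:K}.
\end{proof}

\begin{remark}
As in \cite{BGP}, the hyperedge probabilities may vary, provided they are all $\Theta(p)$. Only the constants in Lemmas~\ref{lem:light} and~\ref{lem:K} change, and the rival $(H\setminus\{h\})\cup\{h'\}$ is still $\Omega(1)$ times as probable as $H$. Part~(a) needs only the upper bound $O(p)$. After conditioning on the labels, it therefore applies to the hypergraph stochastic block model with logarithmic degrees.
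\end{remark}

\section{Components Have Bounded Size}\label{sec:comp}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Order the cliques $c_1,c_2,\dots$ of $C$ so that each one after the first is adjacent to an earlier one. Let $W_0$ consist of two vertices of $c_1$, and let $W_i=W_{i-1}\cup c_i$. If $c_i$ brings $k$ new vertices, then $k\le d-2$, and the number of its pairs that contain a new vertex is
\[
\binom d2-\binom{d-k}2=\frac{k(2d-k-1)}2\ge\frac{d+1}2\,k.
\]
So $W_i$ spans at least $\frac{d+1}2(|W_i|-2)$ edges of $\proj(H)$. Each of them lies in a hyperedge of $H$, and \eqref{eq:all} gives $w_H(W_i)\ge|W_i|-2$.

If $|V(C)|>2/\eta$, take the first $i$ with $|W_i|>2/\eta$. Then $|W_i|\le2/\eta+d$ and $w_H(W_i)>(1-\eta)|W_i|$, a contradiction.
\end{proof}

\section{Uniqueness of the Minimum Preimage}\label{sec:rival}

It remains to prove Lemma~\ref{lem:rival}. We spread the weight of $V(H\triangle H')$ over its vertices so that each receives at least $1$. For $d\ge5$ this happens at once. For $d=3,4$ it takes one discharging step.

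Replacing $H'$ if necessary, assume that no rival $H''$ of $H$ has $H\triangle H''\subsetneq H\triangle H'$. Put
\[
W=V(H\triangle H'),\qquad A=\{h\in H:h\subseteq W\},\qquad B=\{h\in H':h\subseteq W\},
\]
and let $D=\proj(A)\triangle\proj(B)$. Since $H\setminus A=H'\setminus B$, we have $|B|\le|A|$.

\paragraph{Step 1: Spreading the weight.}
A pair in $D$ belongs to $\proj(H)=\proj(H')$ but is missed by $A$ or by $B$. It is therefore covered by $H\setminus A=H'\setminus B$:
\begin{equation}\label{eq:cover}
D\subseteq\proj(H\setminus A)=\proj(H'\setminus B).
\end{equation}
Hyperedges of $H\setminus A$ have at most $d-1$ vertices in $W$, so \eqref{eq:proper} gives
\begin{equation}\label{eq:weight}
w_H(W)\ge(d-1-\delta^*)|A|+(1-\delta^*)|D|.
\end{equation}
For $v\in W$ let $t(v)=\deg_A(v)+\deg_B(v)$ and $r(v)=\deg_D(v)$. Then $\sum_v t(v)=d(|A|+|B|)\le2d|A|$ and $\sum_v r(v)=2|D|$. Hence
\[
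w_H(W)\ge\sum_{v\in W}c(v),\qquad\text{where}\quad c(v)=\frac{d-1-\delta^*}{2d}\,t(v)+\frac{1-\delta^*}2\,r(v).
\]
Call $c(v)$ the \emph{charge} of $v$. It suffices to show that the charges sum to at least $|W|$.

\paragraph{Step 2: Four kinds of vertices.}
Every $v\in W$ lies in a hyperedge of $A\triangle B$, so $t(v)\ge1$. We refer to $A$ and $B$ as the two sides.
\begin{itemize}
\item If $t(v)=1$, then $r(v)=d-1$. We call $v$ a \emph{leaf}.
\item If $t(v)=2$, then $v$ lies in two distinct hyperedges $g,g'$. If they are on the same side, then $r(v)\ge d$. Otherwise $r(v)=|g\triangle g'|$. Thus $r(v)\ge2$, with equality only if $|g\cap g'|=d-1$.
\item If $t(v)=3$, then $v$ has at least $d$ neighbors on one side and at most $d-1$ on the other, so $r(v)\ge1$.
\item If $t(v)\ge4$, we use only $r(v)\ge0$.
\end{itemize}
This gives the following lower bounds on the charge.
\[
\renewcommand{\arraystretch}{1.5}
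\begin{array}{c|c|cccc}
 & c & (t,r)=(1,d-1) & (2,2) & (3,1) & (4,0)\\ \hline
d=3 & \frac{8t+9r}{30} & \frac{26}{30} & \frac{34}{30} & \frac{33}{30} & \frac{32}{30}\\
d=4 & \frac{17t+12r}{56} & \frac{53}{56} & \frac{58}{56} & \frac{63}{56} & \frac{68}{56}\\
d\ge5 & \frac{(d-1)t+2r}{2d+2} & \frac{3d-3}{2d+2} & 1 & \frac{3d-1}{2d+2} & \frac{4d-4}{2d+2}
\end{array}
\]
For $d\ge5$ every entry is at least $1$, and the lemma is proved. For $d=3,4$ only the leaves fall short.

\paragraph{Step 3: Paying for the leaves when $d=3,4$.}
If $H'=H\setminus\{h\}$ for some $h$, then $W=h$, $|A|=1$ and $|D|=\binom d2$. The right side of \eqref{eq:weight} is then $17/5>3$ for $d=3$ and $5>4$ for $d=4$, and we are done. Assume that $H'$ is not of this form.

We claim that the hyperedge $h\in A\triangle B$ through a leaf contains at least two non-leaves. Otherwise every pair in $h$ contains a leaf and so belongs to $D$. By \eqref{eq:cover}, deleting $h$ from whichever of $H,H'$ contains it preserves the projection. The result $H''$ has fewer hyperedges than $H$, so it is a rival. But $H\triangle H''$ is $\{h\}$ or $(H\triangle H')\setminus\{h\}$, and either contradicts the choice of $H'$.

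Now let each leaf raise its charge to $1$ by taking equal shares from the non-leaves of its hyperedge. A non-leaf $v$ is joined in $D$ to every leaf that it pays, so it pays at most $r(v)$ shares.
\begin{itemize}
\item For $d=3$, a share is $2/30$. So $v$ keeps at least $(8t+7r)/30$, which is at least $1$ at $(2,2)$, $(3,1)$ and $(4,0)$.
\item For $d=4$, a share is at most $1.5/56$. So $v$ keeps at least $(17t+10.5r)/56$, which exceeds $1$ at $(2,3)$, $(3,1)$ and $(4,0)$. In the remaining case $(t,r)=(2,2)$, the two hyperedges through $v$ have three common vertices, and none of these is a leaf. Each share paid by $v$ is then $1/56$, and $v$ keeps at least $(58-2)/56=1$.
\end{itemize}
The total charge is unchanged and every vertex now has at least $1$. Hence $w_H(W)\ge|W|$, which completes the proofs of Lemma~\ref{lem:rival} and Theorem~\ref{thm:main}. \qed

\begin{remark}
For $d\le5$ the count is tight on the configuration of Section~\ref{sec:imp}. There $u$ and $u'$ are leaves and each $v_i$ has $(t,r)=(2,2)$. For $d=3$ the four charges sum to $(26+26+34+34)/30=4$.
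\end{remark}

\section{Open Problems}

\begin{enumerate}
\item For $d\ge6$ the arguments here leave out the single value $\delta=\beta$. Is exact recovery possible there?
\item Exact recovery with hyperedges of several sizes is raised in \cite{BGP,MG}. Is there a version of Lemma~\ref{lem:rival} for that model?
\end{enumerate}

\appendix

\section{Impossibility when $\delta>\frac{d-1}{d+1}$}\label{sec:count}

This is a counting version of the entropy comparison in \cite{BGPY}. By Theorem~\ref{thm:main}(b) we may assume $\beta<\delta<1$. Identity \eqref{eq:id} with $s=d$ and $x=\delta$ shows that, for some fixed $\varepsilon>0$,
\[
(1+\varepsilon)(1-\delta)\binom d2<(1-\varepsilon)(d-1-\delta).
\]
Let $m=p\binom nd=\Theta(n^{1+\delta})$. By Chebyshev's inequality, w.h.p.\ $(1-\varepsilon)m\le|\cH|\le(1+\varepsilon)m$. A hypergraph whose size is in this range has probability at most $p^{(1-\varepsilon)m}$, and its projection has at most $M=(1+\varepsilon)\binom d2m$ edges. There are at most $(en^2/M)^M=n^{(1-\delta+o(1))M}$ such graphs, and a deterministic algorithm returns one hypergraph for each. Its success probability is therefore at most
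\[
o(1)+n^{(1-\delta+o(1))M-(1-\varepsilon)(d-1-\delta)m}=o(1).
\]
Conditioning on the random bits gives the same bound for randomized algorithms. \qed

\end{document}
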